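\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[a4paper,total={6in,9.5in}]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bA}{\mathbf A}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title[Planar Signorini problem for the $p$-Poisson equation]{Optimal regularity in the planar Signorini problem for the generalized $p$-Poisson equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every $1<p<\infty$, the optimal regularity in the planar Signorini problem for
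\[
-\dv\big(\langle A\nabla u,\nabla u\rangle^{\frac{p-2}2}A\nabla u\big)=f .
\]
The gradient is H\"older continuous up to the boundary with exponent
\[
\min\Big\{\frac12,\ \frac{p+\sqrt{p^2+32(p-1)}}{16(p-1)}\Big\}
\]
as soon as the data are slightly more regular than this. For rougher data it has the exponent of the data. The result is sharp already for the $p$-Laplacian with an affine obstacle. It implies that, for $p>2$ and bounded $f$, the planar $C^{p'}$ estimate survives the presence of a boundary obstacle if and only if $p>9/2$. Theorem \ref{main1} is the unilateral counterpart of the Dirichlet and Neumann results of \cite{H}.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the optimal $C^{1,\alpha}$ regularity, in the plane, of solutions to the Signorini (or boundary thin obstacle) problem
\begin{equation}\label{e1}
\begin{cases}
-\dv\bA(x,\nabla u)=f&\text{in }\Omega,\\
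\min\{u-\psi,\ \bA(x,\nabla u)\cdot\nu\}=0&\text{on }\partial\Omega,
\end{cases}
\qquad
\bA(x,\xi)=\langle A(x)\xi,\xi\rangle^{\frac{p-2}2}A(x)\xi ,
\end{equation}
where $\nu$ is the outward normal. For the Laplacian, solutions are $C^{1,1/2}$, and $\operatorname{Re}(x_1+ix_2)^{3/2}$ shows that they are no better. This is due to Richardson \cite{Ri} in the plane and to Athanasopoulos and Caffarelli \cite{AC} in all dimensions.

For $p\ne2$ the model solution has a different degree. Define $\gamma\in(0,8)$ and $\phi$ by
\begin{equation}\label{phi}
\gamma(\gamma+1)=(p-1)(8-\gamma),\qquad
\phi(\xi)=|\xi|^{1+\gamma}\cos3\omega,\qquad \xi=|\xi|(\cos\omega,\sin\omega).
\end{equation}
The Legendre transform of the restriction of $\phi$ to a quadrant is one of the quasi-radial $p$-harmonic functions studied by Aronsson \cite{Ar}. It solves \eqref{e1} in a half-plane with $A=I$ and $f=\psi=0$, and it is homogeneous of degree $1+\alpha(p)$, where
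\begin{equation}\label{alpha}
\alpha(p)=\frac1\gamma=\frac{p+\sqrt{p^2+32(p-1)}}{16(p-1)} .
\end{equation}
The function $\alpha$ decreases from $\infty$ to $1/8$, and $\alpha(2)=1/2$. On the other hand, where the obstacle has nonzero slope the equation is uniformly elliptic, and the exponent $1/2$ reappears. So nothing better than
\[
\bar\alpha=\min\{\alpha(p),1/2\}
\]
can be true, and one is led to the following question.

\medskip
\textbf{Question.} Are solutions of \eqref{e1} with smooth data and $f=0$ of class $C^{1,\bar\alpha}$?
\medskip

Andersson and Mikayelyan \cite{AM} proved that solutions of the $p$-harmonic thin obstacle problem are $C^{1,\beta}$ for some unspecified $\beta>0$. See \cite{BLOP} for variable exponents and \cite{DS} for other quasilinear operators. Optimal exponents are known for the thick obstacle problem for the $p$-Laplacian at free boundary points \cite{ALS}, and for thin obstacles in the case of linear operators with H\"older coefficients \cite{RS} and of a class of fully nonlinear operators \cite{CFR}. To our knowledge, the optimal exponent in \eqref{e1} has not been determined for any $p\neq2$, even in the plane. The tools used in \cite{AC}, tangential semiconvexity and a monotonicity formula, are not available here.

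Without an obstacle, the sharp planar theory is well developed. Iwaniec and Manfredi \cite{IM} found the optimal exponent for $p$-harmonic functions. Ara\'ujo, Teixeira and Urbano \cite{ATU} proved that a bounded right-hand side gives $C^{p'}=C^{1,1/(p-1)}$ solutions for $p>2$; for recent partial results in higher dimensions see \cite{LL,MWZ1,MWZ2}. Haque \cite{H} carried the planar theorem to the boundary, for the operator in \eqref{e1} with Dirichlet or Neumann conditions.

We answer the question affirmatively in the plane, and we allow H\"older coefficients, curved boundaries and $f\in L^q$. The scheme of the proof is that of \cite{ATU,H}, which goes back to Caffarelli \cite{Ca}. At scales where the gradient at the base point is small, a $C^1$-small corrector turns $u$ into a solution of the constant coefficient problem, and an iteration gives an oscillation estimate that depends on this gradient. At smaller scales the equation is uniformly elliptic. Finally, boundary and interior estimates are combined.

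One feature of \cite{ATU,H} is lost. There the constant coefficient problem is strictly more regular than the estimate to be proved, and the iteration uses this gap. In our case the exponent $\alpha(p)$ is attained by the constant coefficient problem itself. We recover a gap by changing the unknown. For a constant coefficient solution $v$, the map
\[
Z=\nabla\phi(\nabla v)
\]
solves a linear elliptic system \emph{which the identity map also solves}, and $Z_2$ vanishes on the whole flat boundary, whatever the contact set is. The boundary Harnack principle applied to $Z_2/x_2$ then gives $Z(x)=Z(0)+sx+O(|x|^{1+\eta})$. Since $|Z|\approx|\nabla v|^\gamma$, the linear term yields the sharp exponent, and the remainder absorbs the perturbations. The hodograph transformation is a classical tool for the $p$-Laplacian \cite{Ar,IM}, and for $p=2$ the map $Z$ is a multiple of the familiar square of the complex gradient. Systems solved by the identity are known as reduced Beltrami equations \cite{AIM}.

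Section 2 collects known results and states our theorems, which are proved in Section 3. Sections 4 and 5 contain the auxiliary estimates for constant and for variable coefficients. They use only the definitions of Section 3.

\section{Preliminaries and statements of the main results}

We write $B_r^+=B_r\cap\{x_2>0\}$ and $B_r'=B_r\cap\{x_2=0\}$, and we identify $\R^2$ with $\mathbb C$. The H\"older seminorm is $[\cdot]_\mu$, and $\|\cdot\|_{C^\mu}=\|\cdot\|_\infty+[\cdot]_\mu$. A \emph{solution} of \eqref{e1} in $\Omega\cap B$, where $B$ is a disc, is a function $u\in W^{1,p}(\Omega\cap B)$ with $u\ge\psi$ on $\partial\Omega\cap B$ such that
\begin{equation}\label{vi}
\int_{\Omega\cap B}\bA(x,\nabla u)\cdot\nabla(\varphi-u)\ge\int_{\Omega\cap B}f(\varphi-u)
\end{equation}
for all $\varphi\in W^{1,p}$ with $\varphi\ge\psi$ on $\partial\Omega\cap B$ and $\varphi=u$ on $\Omega\cap\partial B$. The \emph{free boundary} $\Gamma$ is the relative boundary of the contact set $\{u=\psi\}$ in $\partial\Omega\cap B$.

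A map $W\in W^{1,2}_{loc}$ is \emph{quasiregular} if $|DW|^2\le Q\det DW$ a.e.\ for some $Q$. We use the following facts, for which we refer to \cite{AIM}. Quasiregular maps are continuous, and their zeros are isolated unless they vanish identically. The class is closed under composition and, for fixed $Q$, under locally uniform limits. The components solve uniformly elliptic equations in divergence form, and for some $\beta,C>0$ depending on $Q$,
\begin{equation}\label{qr}
\|W\|_{C^\beta(B_{1/2})}\le C\|W\|_{L^1(B_1)},\qquad
\osc_{B_{1/2}}W\le C\sup_{B_1}|W_2| .
\end{equation}
The second bound follows from the first by the Caccioppoli and Poincar\'e inequalities, since $|DW|\le C|\nabla W_2|$. If $v\in W^{2,2}_{loc}$ solves $\tr(aD^2v)=0$ and the eigenvalues of $a>0$ have bounded ratio, then $\partial_1v-i\partial_2v$ is quasiregular. The same is true of $p$-harmonic functions, with $Q=Q(p)$ \cite{BI,Ma}, and these are smooth away from their critical points.

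The next result is from \cite{IM}. We only need its qualitative form.

\begin{theorem}\label{IM}
Planar $p$-harmonic functions belong to $C^{1,s}_{loc}$ for all $s<\min\{1,\alpha^*\}$, where $1/\alpha^*$ is the positive root of $t^2+pt=3(p-1)$.
\end{theorem}

Since $\gamma^2+p\gamma=8(p-1)$, we have $\alpha^*>\alpha(p)$. We also need the boundary Harnack principle of \cite{CFMS}; see \cite{KKPT} for nonsymmetric matrices.

\begin{prop}\label{BH}
Let $\mathcal B$ be a bounded, measurable, uniformly elliptic matrix on $B_1^+$. Let $w,w_0$ solve $\dv(\mathcal B\nabla\,\cdot)=0$ and vanish continuously on $B_1'$, with $w_0>0$ and $w_0(0,\frac12)=\frac12$. Then
\[
\|w/w_0\|_{C^\eta(B_{1/2}^+)}\le C\sup_{B_1^+}|w|,
\]
where $\eta\in(0,1)$ and $C$ depend only on the ellipticity bounds.
\end{prop}

The case of a sign-changing $w$ follows by splitting its boundary values into positive and negative parts. The last ingredient is the Schauder theory of Giaquinta and Giusti \cite{GG}, in the form given in \cite[Sections 4 and 5]{H}.

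\begin{prop}\label{GG}
Let $0<\kappa<1$ and $\kappa\le1-2/q$. Let $\mathbf b(z,\xi)$ be $C^1$ in $\xi$, with $|\mathbf b(0,0)|\le\Lambda$ and
\[
|D_\xi\mathbf b|\le\Lambda,\quad D_\xi\mathbf b\ge\Lambda^{-1}I,\quad
|\mathbf b(z,\xi)-\mathbf b(z',\xi)|\le\Lambda(1+|\xi|)|z-z'|^\kappa .
\]
Let $-\dv\mathbf b(z,\nabla w)=f$ in $B_1$ or in $B_1^+$, with $\|w\|_{W^{1,\infty}},\|f\|_{L^q}\le\Lambda$. In the second case assume that $\|w\|_{C^{1,\kappa}(B_1')}\le\Lambda$, or that the conormal datum has $C^\kappa$ norm at most $\Lambda$. Then $[\nabla w]_\kappa\le C(\Lambda,\kappa,q)$ on $B_{1/2}$, respectively on $B_{1/2}^+$.
\end{prop}

Our main result is the following.

\begin{theorem}\label{main1}
Let $1<p<\infty$ and $0<\mu<1$. Let $\Omega\subset\R^2$ be a $C^{1,\mu}$ domain, $x_0\in\partial\Omega$, and let $u$ solve \eqref{e1} in $\Omega\cap B_{r_0}(x_0)$. Assume that $A\in C^\mu(\overline\Omega)$ is symmetric and uniformly positive definite, and that $\psi\in C^{1,\mu}(\partial\Omega)$. Assume that either $f=0$, or $f\in L^q(\Omega)$ with $2<q\le\infty$ and
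\begin{equation}\label{muq}
\mu\max\{1,p-1\}\le1-2/q .
\end{equation}
If $\mu\ne\bar\alpha$, then
\[
u\in C^{1,\kappa}\big(\overline{\Omega\cap B_{r_0/2}(x_0)}\big),\qquad \kappa=\min\{\mu,\bar\alpha\},
\]
with a bound depending only on the data and on $\|u\|_{W^{1,p}}$.
\end{theorem}

For the $p$-Laplacian on a half-disc we can say more.

\begin{theorem}\label{main2}
Let $\Omega=\{x_2>0\}$, $A=I$ and $1<p<\infty$.
\begin{enumerate}
\item[(i)] If $u$ is a solution in $B_1^+$ with $f=\psi=0$, then $\Gamma$ is locally finite and
\[
|\nabla u(x)|\le C_p\|\nabla u\|_{L^1(B_1^+)}|x-y|^{\alpha(p)}\qquad\text{for }y\in\Gamma\cap B_{1/4},\ x\in B_{1/2}^+ .
\]
There is a nonzero such solution that is homogeneous of degree $1+\alpha(p)$.
\item[(ii)] There is a solution near the origin, with $f=0$ and $\psi=x_1$, that is not $C^{1,s}$ for any $s>1/2$.
\item[(iii)] Let $p>2$. All solutions with $\psi=0$ and $f\in L^\infty$ are locally $C^{1,1/(p-1)}$ up to the flat boundary if and only if $p>9/2$.
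\end{enumerate}
\end{theorem}

\begin{remark}
By (i) and (ii), the exponent $\bar\alpha$ cannot be increased for any $p$. The exponent $\mu$ cannot be exceeded either, since $u=\psi$ on the contact set. If $\mu=\bar\alpha$, Theorem \ref{main1} gives every smaller exponent, and the case $p=9/2$ of (iii) shows that the endpoint can fail. The examples extend to all dimensions by adding variables. Our proof of the estimates is two-dimensional, and the question remains open in dimension three and higher.
\end{remark}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{main1}}
Flattening the boundary by $(x_1,x_2)\mapsto(x_1,x_2-\chi(x_1))$ preserves the form of the problem and the hypotheses. We place the origin at the point where we want an estimate. Thus we work in $H=\{x_2>-h\}$, with $h\ge0$, and set
\[
D_r(y)=B_r(y)\cap H,\qquad D_r=D_r(0).
\]
The obstacle is a function of $x_1\in[-1,1]$. If $h\ge1$, then $D_1$ is a disc and we put $\psi=0$. If $f=0$ we put $q=\infty$, and \eqref{muq} is never used.

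We call $u$ an \emph{$N$-solution} if it is a solution in $D_1$ and
\[
N^{-1}I\le A\le NI,\qquad [A]_\mu,\ [\psi']_\mu,\ \|f\|_{L^q},\ \|\nabla u\|_\infty\le N .
\]
Constants may depend on $p,\mu,q,N$. We use three operations.

\smallskip
(O1) If there is no contact in $D_1$, then $u$ solves a Neumann problem, and we may replace $\psi$ by a constant below $\inf u$. At a contact point $|\psi'|\le N$. So we may always assume $|\psi'|\le3N$.

(O2) Write $A(0)=TT^t$, with $T$ upper triangular with positive diagonal. The substitution $x=Ty$ preserves horizontal half-planes. After a fixed dilation it reduces matters to $A(0)=I$.

(O3) For $0<r\le1$ and $L>0$, the function $u_{r,L}(z)=(u(rz)-u(0))/(rL)$ is a solution whose data satisfy
\begin{equation}\label{scal}
[\tilde A]_\mu\le Nr^\mu,\qquad
[\tilde\psi']_\mu\le N\frac{r^\mu}L,\qquad
\|\tilde f\|_{L^q}\le Nr^{1-2/q}L^{1-p}\le N\Big(\frac{r^\mu}{L}\Big)^{p-1}.
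\end{equation}
In particular it is a $C$-solution if $L\ge r^\kappa$ and $\sup_{D_r}|\nabla u|\le CL$.

\smallskip
By Theorem \ref{holder} below, all solutions are locally $C^{1,\beta}$ for some $\beta>0$, with uniform bounds. Hence it suffices to prove that every $N$-solution satisfies
\begin{equation}\label{P}
|\nabla u(x)-\nabla u(0)|\le C|x|^\kappa\qquad\text{in }D_1 .
\end{equation}

We compare $u$ with three types of \emph{models}, each with an exponent $\alpha_0$.
\begin{itemize}
\item \emph{Type I:} solutions in a half-disc with $A=I$, $f=0$ and constant obstacle. Here $\alpha_0=\alpha(p)$, and we set $\bZ=\nabla\phi$.
\item \emph{Type II:} the same for the linear operator $\dv(A_*\nabla v)$, where $A_*=\operatorname{diag}(p-1,1)$. Here $\alpha_0=1/2$, and we set $\bZ=\nabla\phi_*$ with $\phi_*(\xi)=\frac{p-1}3\xi_1^3-\xi_1\xi_2^2$.
\item \emph{Type III:} $p$-harmonic functions in a disc. Here $\alpha_0$ is a fixed number with $\bar\alpha<\alpha_0<\min\{1,\alpha^*\}$.
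\end{itemize}
For types I and II, the map $\bZ$ is smooth away from $0$, homogeneous of degree $1/\alpha_0$, and $|\bZ(\xi)|\approx|\xi|^{1/\alpha_0}$. In all cases $\kappa\le\alpha_0$. If $\kappa=\alpha_0$, then the type is I or II and $\mu>\kappa$.

We start from a quantitative version of the corrector lemmas of \cite{ATU,H}. It is proved in Section \ref{sv}.

\begin{lemma}\label{corr}
There are $\theta\in(0,1)$ and $C$ such that the following holds for every solution $u$ in $D_1$ and every $0<\delta\le1/2$.
\begin{enumerate}
\item[(i)] Let $h=0$ or $h\ge1$. If $|\nabla u|\le1$ and $\|A-I\|_{C^\mu},\|\psi'\|_{C^\mu},\|f\|_{L^q}\le\delta$, there is a model $v$ of type I or III, respectively, with
\[
\sup_{D_{1/2}}|\nabla u-\nabla v|\le C\delta^\theta .
\]
\item[(ii)] Let $h=0$, $P\in\R$, $|P|\ge4$, and
\begin{equation}\label{shift}
|\nabla u-Pe_1|\le1,\quad \|A-I\|_{C^\mu}\le\frac{\delta}{|P|},\quad
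\|\psi'-P\|_{C^\mu}\le\delta,\quad \|f\|_{L^q}\le\delta|P|^{p-2}.
\end{equation}
Then there is a model $v$ of type II with
\[
\sup_{D_{1/2}}|\nabla u-Pe_1-\nabla v|\le C(\delta+|P|^{-1})^\theta .
\]
\end{enumerate}
\end{lemma}

The iteration is the same for all three types.

\begin{lemma}\label{iter}
Fix a type, with $h=0$ for types I, II and $h\ge1$ for type III. Let $X$ be a continuous vector field on $\overline{D_1}\cap B_1$ with $|X|\le N$ and $|X(0)|\le g\le N$. Let $\theta\in(0,1)$ and put
\[
M(r)=\sup_{D_r}|X|,\qquad L(r)=M(r)+r^\kappa+g,\qquad
\eps(r)=\Big(\frac{r^\mu+g}{L(r)}\Big)^\theta+r^\theta .
\]
Suppose that for each $r\le\rho_0\le1$ there is a model $v_r$ of this type on $D_{r/2}$ with
\begin{equation}\label{app}
\sup_{D_{r/2}}|X-\nabla v_r|\le N\eps(r)L(r).
\end{equation}
Then $M(r)\le C(g+r^\kappa)$ for $0<r\le1$, where $C$ also depends on $\theta$ and $\rho_0$.
\end{lemma}

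\begin{proof}
Note that $\eps\le2$, so $|\nabla v_r|\le CL(r)$ on $D_{r/2}$.

\emph{Case 1: $\kappa<\alpha_0$.} By \eqref{app} and Corollary \ref{growth}, for $\tau\le1/2$,
\[
M(\tau r)\le C\big(g+\eps(r)L(r)+\tau^{\alpha_0}L(r)\big).
\]
Fix $\tau$ with $C\tau^{\alpha_0}\le\tau^\kappa/4$. By Young's inequality, $\eps L\le(t+r^\theta)L+C_t(r^\mu+g)$ for every $t>0$. Taking $t$ small, we obtain for all small $r$
\[
M(\tau r)\le\tfrac12\tau^\kappa M(r)+C(g+r^\kappa).
\]
Iterating this inequality gives the claim.

\emph{Case 2: $\kappa=\alpha_0<\mu$.} Now $1/\kappa\ge2$, so $\bZ$ is locally Lipschitz. Let $r_*=g^{1/\kappa}$. We may assume $r_*\le\rho_0$. For $r_*\le r\le\rho_0$ we have
\begin{equation}\label{sum}
\eps(r)\le\big(r^{\mu-\kappa}+(r_*/r)^\kappa\big)^\theta+r^\theta .
\end{equation}
Put $Z=\bZ(X)$ and $Z_r=\bZ(\nabla v_r)$. By \eqref{app}, and since $g\le\eps L$,
\begin{equation}\label{Zerr}
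\sup_{D_{r/2}}|Z-Z_r|+|Z_r(0)|\le C\eps(r)L(r)^{1/\kappa}\le C\eps(r)\Big(r+\sup_{D_r}|Z|\Big).
\end{equation}

Let $r_k=\tau^k\rho_0$ and $\eps_k=\eps(r_k)$. We choose real numbers $s_k$ inductively, with $s_0=0$, and set
\[
E_k=r_k^{-1}\sup_{D_{r_k}}|Z-s_kx| .
\]
As long as $r_k\ge r_*$, apply Theorem \ref{hodo} to $v_{r_k}$ on $D_{r_k/2}$ with $s=s_k$, and call the resulting slope $s_{k+1}$. The right side of \eqref{Zerr} is at most $C\eps_kr_k(1+|s_k|+E_k)$. Hence
\begin{align*}
|s_{k+1}-s_k|&\le C_1E_k+C\eps_k(1+|s_k|+E_k),\\
E_{k+1}&\le C_1\tau^\eta E_k+C_\tau\eps_k(1+|s_k|+E_k),
\end{align*}
where $C_1\ge1$ is independent of $\tau$. Fix $\tau\le1/2$ with $C_1\tau^\eta\le1/2$. Then $S_k=1+|s_k|+2C_1E_k$ satisfies
\[
S_{k+1}\le(1+C\eps_k)S_k .
\]
By \eqref{sum}, the sum of $\eps_k$ over all $k$ with $r_k\ge r_*$ is bounded independently of $r_*$. So $S_k\le C$ for these $k$. This gives $\sup_{D_r}|Z|\le Cr$, that is, $M(r)\le Cr^\kappa$, for $r\ge r_*$. For $r<r_*$ we use $M(r)\le M(r_*)\le Cg$.
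\end{proof}

The first application is the gradient-dependent growth estimate.

\begin{corollary}\label{deg}
Let $u$ be an $N$-solution. Assume that $h\ge1$, or that $h=0$ and $|\psi'(0)|\le|\nabla u(0)|$. Then
\begin{equation}\label{G}
\sup_{D_r}|\nabla u|\le C\big(|\nabla u(0)|+r^\kappa\big)\qquad\text{for }0<r\le1 .
\end{equation}
\end{corollary}

\begin{proof}
By (O2) we may assume that $A(0)=I$ and $|\psi'(0)|\le C|\nabla u(0)|$. Take $X=\nabla u$, $g=|\nabla u(0)|+|\psi'(0)|$ and $L=L(r)\le C$. By \eqref{scal}, the function $u_{r,L}$ satisfies the hypotheses of Lemma \ref{corr}(i) with
\[
\delta=C\big((r^\mu+g)/L\big)^{\min\{1,p-1\}},
\]
provided $\delta\le1/2$. Scaling back gives \eqref{app}, with a smaller $\theta$. If $\delta>1/2$, then \eqref{app} holds with $v_r=0$. Now apply Lemma \ref{iter}.
\end{proof}

The second application concerns nondegenerate free boundary points.

\begin{corollary}\label{fb}
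Let $u$ be an $N$-solution with $h=0$, $0\in\Gamma$ and $|\nabla u(0)|\ge1/2$. Then \eqref{P} holds.
\end{corollary}

\begin{proof}
Assume $A(0)=I$. The origin is a contact point and a limit of points where the conormal derivative vanishes. Since $u$ is $C^1$, it follows that $\nabla u(0)=me_1$ with $m=\psi'(0)$, and $|m|$ is bounded above and below.

Take $X=\nabla u-me_1$ and $g=0$. By Theorem \ref{holder}, $L=L(r)\le Cr^{\min\{\beta,\kappa\}}$. Hence $P=m/L$ satisfies $|P|\ge4$ for small $r$, and $|P|^{-1}\le Cr^{\min\{\beta,\kappa\}}$. By \eqref{scal} and $\mu\le1-2/q$, the function $u_{r,L}$ satisfies \eqref{shift} with $\delta=Cr^\mu/L$. Lemma \ref{corr}(ii) gives \eqref{app} for type II, with a smaller $\theta$; again we take $v_r=0$ if $\delta>1/2$. Lemma \ref{iter} yields $M(r)\le Cr^\kappa$.
\end{proof}

\begin{theorem}\label{nondeg}
If $u$ is an $N$-solution with $|\nabla u(0)|=1$, then \eqref{P} holds.
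\end{theorem}

\begin{proof}
Let $e=\nabla u(0)$. By Theorem \ref{holder}, $1/2\le|\nabla u|\le2$ on $D_\rho$ for a uniform $\rho\in(0,1/4)$. Let $d=\min\{\dist(0,\Gamma),\rho/2\}$. Then
\begin{equation}\label{dd}
|\nabla u(x)-e|\le C(|x|+d)^\kappa\qquad\text{in }D_1 .
\end{equation}
This is trivial if $d=\rho/2$. Otherwise it follows from Corollary \ref{fb} at the nearest point of $\Gamma$. So it remains to treat $d>0$ and $|x|\le d/16$.

Replace $\bA$ by $G(\langle A\xi,\xi\rangle^{1/2})A\xi$. Here $G$ is smooth, positive, equal to $t^{p-2}$ on a large compact subinterval of $(0,\infty)$, constant near $0$ and $\infty$, and such that $tG'/G$ lies between $0$ and $p-2$. The new field is uniformly elliptic, and the equation in $D_\rho$ is unchanged. Set
\[
w(z)=\frac{u(dz)-u(0)-d\,e\cdot z}{d^{1+\kappa}},\qquad
\mathbf b(z,\xi)=\frac{\bA(dz,e+d^\kappa\xi)-\bA(0,e)}{d^\kappa}.
\]
Then $-\dv\mathbf b(z,\nabla w)=d^{1-\kappa}f(dz)$. By \eqref{dd} and $\kappa\le\mu\le1-2/q$, the bounds on $\mathbf b$, $w$ and the right-hand side in Proposition \ref{GG} hold with a uniform $\Lambda$.

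The flat part of $\partial D_d$ is a segment that misses $\Gamma$. So it lies entirely inside or entirely outside the contact set. In the first case $w$ has Dirichlet data bounded in $C^{1,\kappa}$. In the second case $\mathbf b_2(z,\nabla w)$ is constant on it, and the constant is bounded because $\nabla w$ is. Apply Proposition \ref{GG} on $B_{1/8}$ if $h/d\ge1/8$, and otherwise on the half-disc of radius $1/2$ centered at $(0,-h/d)$. We get $|\nabla w(z)|\le C|z|^\kappa$ for $|z|\le1/16$, as required.
\end{proof}

We can now prove \eqref{P} for every $N$-solution. Put $g=|\nabla u(0)|$.

\smallskip
\emph{\textbf{Step 1:} \eqref{G} implies \eqref{P}.} If $g\le|x|^\kappa$, this is immediate. Otherwise let $\rho=\min\{g^{1/\kappa},1\}$, so that $|x|<\rho$. By \eqref{G} and (O3), $u_{\rho,g}$ is a $C$-solution whose gradient at the origin has length one. Theorem \ref{nondeg} gives
\[
|\nabla u(x)-\nabla u(0)|\le Cg(|x|/\rho)^\kappa\le C|x|^\kappa .
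\]

\emph{\textbf{Step 2:} contact points.} If $h=0$ and $u(0)=\psi(0)$, then $\psi'(0)=\partial_1u(0)$. So Corollary \ref{deg} and Step 1 give \eqref{P}.

\smallskip
\emph{\textbf{Step 3:} the other boundary points.} Let $h=0$ and $u(0)>\psi(0)$. Let $d$ be the minimum of $1/4$ and the distance from $0$ to the contact set. Then
\begin{equation}\label{large}
\sup_{D_r}|\nabla u|\le g+Cr^\kappa\qquad\text{for }d\le r\le1 .
\end{equation}
This is trivial if $d=1/4$, and otherwise it follows from Step 2 at the nearest contact point. With $L=g+d^\kappa$, the function $u_{d,L}$ is a $C$-solution without contact. By (O1) we may take its obstacle to be constant. Corollary \ref{deg} then gives, for $r\le d$,
\[
\sup_{D_r}|\nabla u|\le C\big(g+L(r/d)^\kappa\big)\le C(g+r^\kappa).
\]
So \eqref{G} holds, and Step 1 applies.

\smallskip
\emph{\textbf{Step 4:} interior points.} Let $h>0$ and $d=\min\{h,1/4\}$. Again \eqref{large} holds, now by Steps 2 and 3 at the point $(0,-h)$ when $d<1/4$. The function $u_{d,L}$, with $L=g+d^\kappa$, is a $C$-solution in a full disc. We conclude as in Step 3. Theorem \ref{main1} is proved. \qed

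\subsection{Proof of Theorem \ref{main2}}
(i) The gradient vanishes on $\Gamma$, so the estimate follows from Theorem \ref{const} and Corollary \ref{growth}. By the proof of Theorem \ref{const}, the points of $\Gamma$ are zeros of a quasiregular map on $B_1$ whose modulus on $B_1^+$ is $|\nabla u|$. They are isolated unless $u$ is constant, and in that case $\Gamma$ is empty.

For the example we use \eqref{hess} and \eqref{Z2} below. The homogeneous map $\nabla\phi$ is a local diffeomorphism away from $0$. It sends $e_1$ to $(1+\gamma)e_1$, $-e_2$ to $-3e_1$, and the open quadrant between them into $\{x_2>0\}$. Hence it maps the closed quadrant $\{\xi_1\ge0\ge\xi_2\}$ homeomorphically onto $\{x_2\ge0\}$. Define
\[
U(x)=x\cdot\xi-\phi(\xi)=\gamma\phi(\xi),\qquad x=\nabla\phi(\xi).
\]
Then $\nabla U=\xi$ and $D^2U=(D^2\phi)^{-1}$, so $U$ is $p$-harmonic by \eqref{leg}. On the positive $x_1$-axis $U>0$ and $\partial_2U=0$. On the negative one $U=0$ and $\partial_2U<0$. Thus $U$ is a solution. It is homogeneous of degree $1+1/\gamma$, and it is smooth with nonzero gradient away from the origin.

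\smallskip
(ii) By the Cauchy--Kovalevskaya theorem, equation \eqref{leg} has an analytic solution $\Phi$ near $e_1$ with $\Phi=0$ and $\partial_1\Phi=-\xi_2^2$ on $\{\xi_1=1\}$. By uniqueness $\Phi$ is even in $\xi_2$, and comparing Taylor coefficients gives
\[
\Phi(\xi)=\phi_*(\xi-e_1)+O(|\xi-e_1|^4).
\]
Put $\zeta=\sqrt{p-1}(\xi_1-1)-i\xi_2$. Then
\[
\nabla\Phi=\big(\operatorname{Re}\zeta^2,\ \operatorname{Im}\zeta^2/\sqrt{p-1}\big)+O(|\zeta|^3).
\]
On the quadrant $\{\xi_1\ge1,\ \xi_2\le0\}$ this is a $C^1$ function of $\zeta^2$, with invertible derivative at $0$, and $\partial_2\Phi$ vanishes on both edges. So $\nabla\Phi$ maps a neighborhood of the corner homeomorphically onto a neighborhood of $0$ in $\{x_2\ge0\}$.

As before, $u(x)=x\cdot\xi-\Phi(\xi)$, with $x=\nabla\Phi(\xi)$, is $p$-harmonic and $\nabla u=\xi$. On the negative axis $u=x_1$ and $\partial_2u<0$. On the positive axis $\partial_2u=0$ and $\partial_1u>1$, so $u>x_1$. Hence $u$ is a solution, and $|\nabla u-e_1|\approx|x|^{1/2}$.

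\smallskip
(iii) By \eqref{phi}, $\gamma<p-1$ exactly when $p>9/2$, with equality at $p=9/2$. For $p>9/2$ apply Theorem \ref{main1} with $\mu=1/(p-1)<\bar\alpha$. For $2<p<9/2$ the function $U$ is a counterexample.

For $p=9/2$ we insert a logarithm, in the spirit of \cite{MWZ2}. Let $\lambda=\log(1/|x|)$ and $u=\lambda^{1/(p-1)}U$ near the origin. A radial factor preserves the boundary conditions. Writing $\alpha=\alpha(p)=1/(p-1)$, we have
\[
\nabla u=\lambda^\alpha\big(\nabla U+O(|x|^\alpha/\lambda)\big),\qquad
D^2u=\lambda^\alpha\big(D^2U+O(|x|^{\alpha-1}/\lambda)\big).
\]
Since $\Delta_pU=0$ and $|\nabla U|\approx|x|^\alpha$, this gives $\Delta_pu=\lambda\cdot O(|x|^{\alpha(p-1)-1}/\lambda)=O(1)$. But $|\nabla u|/|x|^\alpha$ is unbounded. \qed

\section{Constant coefficient case}\label{sc}

We first need a H\"older estimate that is uniform in the slope of the obstacle.

\begin{theorem}\label{const}
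Let $v$ be a solution in $B_1^+$, with $A$ constant, $f=0$ and $\psi=mx_1+c$. Define $\xi^*\in\R^2$ by $\xi^*_1=m$ and $(A\xi^*)_2=0$. Then $v$ is $C^1$ up to $B_1'$, it satisfies $(\partial_1v-m)(A\nabla v)_2=0$ there, and
\begin{equation}\label{cb}
\|\nabla v-\xi^*\|_{C^\beta(B_{1/2}^+)}\le C\|\nabla v-\xi^*\|_{L^1(B_1^+)} .
\end{equation}
Here $\beta>0$ and $C$ depend only on $p$ and the ellipticity of $A$. For solutions in a full disc, \eqref{cb} holds on discs for every $\xi^*\in\R^2$.
\end{theorem}

\begin{proof}
By (O2) and a covering argument we may assume $A=I$. The statement for a full disc is then \eqref{qr}.

For $0<\eps<1$, let $F_\eps(0)=0$ and
\[
\nabla F_\eps(\xi)=\Big(\frac{\eps+|\xi|^2}{1+\eps|\xi|^2}\Big)^{\frac{p-2}2}\xi .
\]
For fixed $\eps$, the matrix $D^2F_\eps$ is bounded and uniformly positive. The ratio of its radial and tangential eigenvalues lies between $1$ and $p-1$. Moreover $F_\eps\ge c_p(|\xi|^{p_0}-1)$, where $p_0=\min\{p,2\}$.

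Choose Lipschitz functions $\varphi_j\to v$ in $W^{1,p}(B_1^+)$ with $\varphi_j\ge\psi$ on $B_1'$. Then choose $\eps_j\to0$ so fast that $\int F_{\eps_j}(\nabla\varphi_j)\to\frac1p\int|\nabla v|^p$. Let $v_j$ minimize $\int F_{\eps_j}(\nabla\,\cdot)$ among functions that lie above $\psi$ on $B_1'$ and equal $\varphi_j$ on the curved boundary.

Because $\psi$ is affine, the usual tangential difference quotient argument applies to $v_j-\psi$. Together with the equation, it gives $v_j\in W^{2,2}(B_r^+)$ for $r<1$. In the sense of traces, $\partial_2v_j=0$ off the contact set, and $\partial_1v_j=m$ a.e.\ on it. Put
\[
\zeta=\partial_1v_j-m-i\partial_2v_j,\qquad W=\zeta^2/|\zeta| .
\]
The map $\zeta\mapsto\zeta^2/|\zeta|$ is Lipschitz and quasiregular. So $W\in W^{1,2}(B_r^+)$ is quasiregular with $Q=Q(p)$, and it has real trace on $B_1'$. The reflection $W(\bar x)=\overline{W(x)}$ extends it to a quasiregular map on $B_1$, to which \eqref{qr} applies.

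Next, $|W|=|\zeta|$, and $\zeta\mapsto\zeta^2/|\zeta|$ is uniformly bi-Lipschitz on the discs $|\zeta-\zeta_0|\le|\zeta_0|/2$. Since $\zeta$ is continuous in $B_1^+$, it follows that $\osc\zeta\le C\osc W$ on every connected subset. Indeed, either $|\zeta|\le C\osc W$ on the set, or $\zeta$ cannot leave one such disc. Therefore \eqref{cb} holds for $v_j$, and so does its analogue on each $B_r^+$ with $r<1$.

The $v_j$ are bounded in $W^{1,p_0}(B_1^+)$. So a subsequence converges weakly in that space, in $C^1_{loc}(B_1^+\cup B_1')$, and hence in $W^{1,1}(B_1^+)$. The limit is admissible for the problem solved by $v$. By Fatou's lemma its energy is at most that of $v$, so it equals $v$ by strict convexity. All the assertions pass to the limit.
\end{proof}

Let $a(\xi)=I+(p-2)\xi\otimes\xi/|\xi|^2$. In the frame formed by the radial and angular directions at $\xi$,
\begin{equation}\label{hess}
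D^2\phi=|\xi|^{\gamma-1}
\begin{pmatrix}
\gamma(\gamma+1)\cos3\omega&-3\gamma\sin3\omega\\
-3\gamma\sin3\omega&(\gamma-8)\cos3\omega
\end{pmatrix},
\qquad a=\begin{pmatrix}p-1&0\\0&1\end{pmatrix}.
\end{equation}
Thus $\det D^2\phi<0$, and the definition of $\gamma$ says precisely that
\begin{equation}\label{leg}
\tr\big(a(\xi)^{-1}D^2\phi(\xi)\big)=0 .
\end{equation}
Also $|\nabla\phi|^2=|\xi|^{2\gamma}\big((1+\gamma)^2\cos^23\omega+9\sin^23\omega\big)$ and
\begin{equation}\label{Z2}
\partial_2\phi=-|\xi|^{\gamma-2}\,\xi_1\xi_2\,\big((8-\gamma)\cos^2\omega+3\gamma\sin^2\omega\big).
\end{equation}
Likewise $\tr(A_*^{-1}D^2\phi_*)=0$ and $\partial_2\phi_*=-2\xi_1\xi_2$.

The next theorem is the central estimate of the paper.

\begin{theorem}\label{hodo}
Let $v$ be a model of type I or II in $B_r^+$ with bounded gradient, and let $Z=\bZ(\nabla v)$. Given $s\in\R$, put $E=r^{-1}\sup_{B_r^+}|Z-sx|$. Then there is $s'\in\R$ such that
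\[
|s'-s|\le CE,\qquad |Z(x)-Z(0)-s'x|\le CEr\,(|x|/r)^{1+\eta}\quad\text{in }B_r^+ .
\]
The constants $\eta>0$ and $C$ depend only on $p$.
\end{theorem}

\begin{proof}
We may assume that $r=1$ and that $v$ is not constant. We treat type I. For type II, replace $\phi$ by $\phi_*$ and $a$ by $A_*$.

By Theorem \ref{const}, $Z$ is continuous up to $B_1'$ and $\partial_1v\,\partial_2v=0$ there. So \eqref{Z2} gives
\begin{equation}\label{bc}
Z_2=0\quad\text{on }B_1' .
\end{equation}
Both $\nabla v$ and $\nabla\phi$ are quasiregular up to conjugation, so $Z\in W^{1,2}_{loc}(B_1^+)$.

Away from the isolated critical points of $v$, write $a=a(\nabla v)$ and $S=a^{1/2}$. Then
\[
S^{-1}\,DZ\,S=\big(S^{-1}D^2\phi\,S^{-1}\big)\big(S\,D^2v\,S\big).
\]
Both factors on the right are symmetric. They are trace-free, by \eqref{leg} and by the equation $\tr(aD^2v)=0$. A product of two such $2\times2$ matrices is a linear combination of $I$ and the rotation $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Since $SJS^{-1}=aJ/\det S$, there are scalar functions $c_1,c_2$ with
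\[
DZ=c_1I+c_2\,aJ=
\begin{pmatrix}c_1+c_2a_{12}&-c_2a_{11}\\ c_2a_{22}&c_1-c_2a_{12}\end{pmatrix}.
\]
Eliminating $c_1$ and $c_2$, we see that $W=Z$ solves
\begin{equation}\label{sys}
\begin{pmatrix}-\partial_2W_1\\ \partial_1W_1\end{pmatrix}=\mathcal B\,\nabla W_2,\qquad
\mathcal B=\frac1{a_{22}}\begin{pmatrix}a_{11}&0\\2a_{12}&a_{22}\end{pmatrix}.
\end{equation}
The matrix $\mathcal B$ is bounded and its symmetric part is $a/a_{22}$, so it is uniformly elliptic. Every $W^{1,2}_{loc}$ solution of \eqref{sys} satisfies $\dv(\mathcal B\nabla W_2)=0$. It is also quasiregular, because $\det DW=\langle\mathcal B\nabla W_2,\nabla W_2\rangle$.

Now observe that $W(x)=x$ solves \eqref{sys} as well. In view of \eqref{bc}, Proposition \ref{BH} applies to $w=Z_2-sx_2$ and $w_0=x_2$. Let $s'-s$ be the value of $w/w_0$ at the origin. Then $|s'-s|\le CE$, and the solution $W=Z-s'x$ of \eqref{sys} satisfies
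\[
|W_2(y)|\le CE\,y_2|y|^\eta\qquad\text{in }B_{1/2}^+ .
\]

Let $\rho=|x|\le1/16$. Join $0$ to $x$ by the polygonal path through $(0,\rho)$ and $(x_1,\rho)$. For $y$ on this path with $y_2>0$, the second bound in \eqref{qr}, applied on $B_{y_2/2}(y)$, gives
\[
\osc_{B_{y_2/4}(y)}W\le CE\,y_2\rho^\eta .
\]
The horizontal segment is covered by boundedly many such discs. Each vertical segment is covered by a chain of them with geometrically decreasing radii. Summing, $|W(x)-W(0)|\le CE\rho^{1+\eta}$. For $|x|>1/16$ this bound is immediate.
\end{proof}

\begin{corollary}\label{growth}
Every model $v$ on $D_r$, of any of the three types, satisfies
\[
|\nabla v(x)|\le C\Big(|\nabla v(0)|+(|x|/r)^{\alpha_0}\sup_{D_r}|\nabla v|\Big)\qquad\text{in }D_r .
\]
\end{corollary}

\begin{proof}
For types I and II, take $s=0$ in Theorem \ref{hodo} and use $|\bZ(\xi)|\approx|\xi|^{1/\alpha_0}$.

For type III we use compactness with a variable radius; compare \cite[Section 4.4]{MWZ2}. We claim that there is $\tau_0>0$ with the following property. If $|\nabla v|\le1$ in $B_1$ and $|\nabla v(0)|\le\tau_0$, then $\sup_{B_\tau}|\nabla v|\le\tau^{\alpha_0}$ for some $\tau\in[\tau_0,1/2]$. Otherwise, by \eqref{qr}, counterexamples for $\tau_0=1/j$ subconverge in $C^1_{loc}$ to a $p$-harmonic function $v$. It has $\nabla v(0)=0$ and $\sup_{B_\tau}|\nabla v|\ge\tau^{\alpha_0}$ for all $\tau\le1/2$, which contradicts Theorem \ref{IM}.

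Normalize $r=1$ and $\sup|\nabla v|=1$. I terating the claim gives radii $r_0=1$ and $r_{k+1}\in[\tau_0r_k,r_k/2]$ with $\sup_{B_{r_k}}|\nabla v|\le r_k^{\alpha_0}$, until $|\nabla v(0)|>\tau_0r_k^{\alpha_0}$. This proves the corollary.
\end{proof}

\section{Variable coefficient case}\label{sv}

Let $u$ be a solution in $D_1$. Let $O\subset D_1$ be a disc, or a half-disc centered on $\partial H$, of radius comparable to $r$. Let $A_0$ be a constant matrix with the same ellipticity bounds as $A$, and let $\bA_0$ be the corresponding field. Let $\ell=\ell(x_1)$ be affine, and put $\hat u=u-\psi+\ell$; for a disc we simply take $\hat u=u$. Let $v$ solve the problem in $O$ for $\bA_0$, with $f=0$, obstacle $\ell$, and $v=\hat u$ on the curved boundary.

Test \eqref{vi} for $u$ with $u+v-\hat u$, and for $v$ with $\hat u$. By H\"older's inequality and the embedding $W^{1,1}\subset L^2$,
\[
\int_O|f||\hat u-v|\le Cr^{1-2/q}\|f\|_{L^q}\int_O|\nabla(\hat u-v)| .
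\]
The monotonicity of $\bA_0$ therefore gives
\begin{equation}\label{cmp}
\fint_O\big(|\nabla\hat u|+|\nabla v|\big)^{p-2}|\nabla(\hat u-v)|^2
\le C\fint_O\big(R+r^{1-2/q}\|f\|_{L^q}\big)|\nabla(\hat u-v)|,
\end{equation}
where $R=|\bA_0(\nabla\hat u)-\bA(x,\nabla u)|$. By minimality, we also have $\int_O|\nabla v|^p\le C\int_O|\nabla\hat u|^p$.

\begin{theorem}\label{holder}
There is $\beta>0$ with the following properties.
\begin{enumerate}
\item[(a)] If $u$ is a solution in $D_1$ with $N^{-1}I\le A\le NI$ and
$[A]_\mu$, $\|\psi'\|_{C^\mu}$, $\|f\|_{L^q}$, $\|\nabla u\|_{L^p}\le N$, then $\|\nabla u\|_{C^\beta(D_{1/2})}\le C$.
\item[(b)] Under the hypotheses of Lemma \ref{corr}(ii), $[\nabla u]_\beta\le C$ on $D_{1/2}$, with $C$ independent of $P$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $y\in\overline{D_{1/2}}$ and $r\le1/10$. If $\dist(y,\partial H)\ge r$, let $O=B_r(y)$. Otherwise let $O=D_{4r}(\bar y)$, where $\bar y$ is the projection of $y$ on $\partial H$. Let $A_0$ be the value of $A$, and $\ell$ the tangent line of $\psi$, at the center of $O$. In both cases $O\subset D_{5r}(y)$, and Theorem \ref{const} controls $\nabla v$ on $D_{r/2}(y)$. In this proof $\beta_0$ denotes the exponent of that theorem.

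(a) Put $e(r)=\fint_{D_r(y)}(1+|\nabla u|)^p$. We have $R\le Cr^\sigma(1+|\nabla u|)^{p-1}$ for some $\sigma>0$. So \eqref{cmp}, with H\"older's inequality when $p<2$, gives
\[
\fint_O|\nabla(u-v)|^p\le Cr^\sigma e(5r)
\]
for a smaller $\sigma$. By Theorem \ref{const}, for $\rho\le r/2$,
\begin{align*}
e(\rho)&\le C\big(1+(r/\rho)^2r^\sigma\big)e(5r),\\
\inf_{\xi}\fint_{D_\rho(y)}|\nabla u-\xi|^p&\le C\big((\rho/r)^{\beta_0p}+(r/\rho)^2r^\sigma\big)e(5r).
\end{align*}
Iterating the first inequality with a small fixed ratio $\rho/r$ yields $e(r)\le C_\eps r^{-\eps}$ for every $\eps>0$. Take $\rho=r^{1+\sigma/4}$ in the second inequality, with $\eps$ small. The right side is then bounded by a positive power of $\rho$, and Campanato's criterion applies.

(b) Now $|P|/2\le|\nabla\hat u|\le2|P|$ and $R+r^{1-2/q}\|f\|_{L^q}\le C|P|^{p-2}r^\mu$. Let $t=|\nabla(\hat u-v)|$ and $p_0=\min\{p,2\}$. The integrand on the left of \eqref{cmp} is at least $c|P|^{p-2}\min\{t^2,t^{p_0}\}$. Hence
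\[
\fint_O\min\{t^2,t^{p_0}\}\le Cr^\mu\fint_Ot .
\]
The function $\min\{t^2,t^{p_0}\}$ is comparable to a convex one, so Jensen's inequality gives $\fint_Ot\le Cr^\mu$.

For a half-disc, the vector $\xi^*$ of Theorem \ref{const} satisfies $|\xi^*-Pe_1|\le C$ by \eqref{shift}. For a disc we take $\xi^*=Pe_1$. Thus $\fint_O|\nabla v-\xi^*|\le C$, and
\[
\inf_\xi\fint_{D_\rho(y)}|\nabla u-\xi|\le C\big((\rho/r)^{\beta_0}+(r/\rho)^2r^\mu\big).
\]
We conclude as before, with $\rho=r^{1+\mu/4}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{corr}]
(i) Use \eqref{cmp} with $O=D_1$, $A_0=I$ and $\ell\equiv\psi(0)$. Then $v$ is a model of the required type, and $R\le C\delta^{\min\{1,p-1\}}$. It follows that $\|\nabla(u-v)\|_{L^p(D_1)}$ is bounded by a constant times a positive power of $\delta$. By Theorems \ref{const} and \ref{holder}(a), $\nabla u$ and $\nabla v$ are bounded in $C^\beta(D_{1/2})$. Interpolation gives the claim.

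(ii) Let $w=u-\psi$, so that $|\nabla w-(\nabla u-Pe_1)|\le\delta$. By \eqref{shift} and Taylor's formula,
\[
|P|^{2-p}\bA(x,\nabla u)=Pe_1+A_*\nabla w+O(\delta+|P|^{-1}).
\]
Let $v$ be the model of type II with zero obstacle that equals $w$ on the curved boundary. Since $\nabla u$ is bounded, \eqref{vi} extends by density to test functions in $W^{1,2}$. Test it with $v+\psi$, and test the inequality for $v$ with $w$. The constant term $Pe_1$ contributes nothing, because $\int_{D_1}\partial_1(v-w)=0$. We obtain
\[
\|\nabla(w-v)\|_{L^2(D_1)}\le C(\delta+|P|^{-1}).
\]
By Theorem \ref{holder}(b), and by Theorem \ref{const} with exponent $2$ and matrix $A_*$, the fields $\nabla u-Pe_1$ and $\nabla v$ are bounded in $C^\beta(D_{1/2})$. Interpolation completes the proof.
\end{proof}

\end{document}
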